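\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Tr{\mathbf{T}}
\def\Bc{\mathcal{B}}
\def\ind{\mathbf{1}}
\def\NB{{\tt NB}}

\begin{document}

\title{A short proof of the differentiability of the speed of\\ biased random walks on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowditch and Tokushige proved that the speed of a biased random walk on a supercritical Galton-Watson tree is differentiable in the range of bias where the walk is ballistic and satisfies a central limit theorem, and that the derivative is a Gaussian covariance. We give a short, self-contained proof. It shows that the derivative is continuous, and it needs only a finite mean for the offspring law instead of an exponential moment.
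\end{abstract}

{\let\thefootnote\relax\footnotetext{{\it Mathematics Subject Classification}. 60J80, 60K05, 60K37, 60F05.}
\footnotetext{{\it Key words and phrases}. Galton-Watson tree, biased random walk, speed, regeneration times.}}

\section{Introduction}\label{s:int}

This paper concerns the way in which the speed of a biased random walk on a Galton-Watson (GW) tree depends on the bias. Our purpose is to give a simple proof of the differentiability theorem of Bowditch and Tokushige \cite{BT}, including their formula for the derivative.

A bias away from the root has two competing effects. It helps the walk along infinite lines of descent, and it holds the walk inside finite branches, which act as traps. Even basic properties of the speed are therefore hard to establish; see the survey \cite{BF}.

We begin with the model. Let $\{p_k\}_{k\ge0}$ be an offspring law with generating function $f$, mean $\mu\in(1,\infty)$ and extinction probability $q$. Recall that $f'(q)<1$. Let $\Tr$ be the GW-tree and $\Pb$ its law, \emph{not} conditioned on survival. Vertices are labelled by finite words of positive integers in the usual way, and $e$ is the root. A vertex $x$ has parent $\pi(x)$, has $\nu(x)$ children, and lies on level $d(x)$, where $d(e)=0$. The $\lambda$-biased random walk $(Z_n)_{n\ge0}$ starts at $e$. From $e$ it moves to a uniformly chosen child, and from $x\neq e$ it moves to a neighbour $y$ with probability
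\begin{equation}\label{e:A}
A_\lambda(x,y)=\begin{cases}\lambda/(\lambda+\nu(x))&\text{if }y=\pi(x),\\ 1/(\lambda+\nu(x))&\text{if }x=\pi(y).\end{cases}
\end{equation}
Let $P_\lambda$ be the annealed law, that is, the joint law of tree and walk, when $\Tr$ is conditioned to be infinite. Put $\lambda_c:=f'(q)$ if $p_0>0$ and $\lambda_c:=0$ if $p_0=0$. Lyons, Pemantle and Peres \cite{LPP} proved that for $\lambda\in(\lambda_c,\mu)$ the ratio $d(Z_n)/n$ converges $P_\lambda$-a.s.\ to a constant $\upsilon_\lambda>0$, the \emph{speed}.

The derivative of the speed involves the sums
\[
M_n:=\sum_{j=0}^{n-1}B_\lambda(Z_j,Z_{j+1}),\qquad\text{where}\qquad B_\lambda(x,y):=\frac{\partial}{\partial\lambda}\log A_\lambda(x,y).
\]
Here $B_\lambda(e,\cdot)=0$, since steps from the root do not depend on $\lambda$, and $|B_\lambda|\le1/\lambda$.

\begin{thm}\label{t:main}
Suppose that $1<\mu<\infty$. The function $\lambda\mapsto\upsilon_\lambda$ is continuously differentiable on $(\lambda_c^{1/2},\mu)$. For every $\lambda$ in this interval, $n^{-1/2}(d(Z_n)-n\upsilon_\lambda,\,M_n)$ converges in law under $P_\lambda$ to a centred Gaussian vector $(X,Y)$, and
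\[
\upsilon_\lambda'=E[XY].
\]
\end{thm}

The covariance matrix of $(X,Y)$ is displayed in \eqref{e:cov}. The main theorem of \cite{BT} is the same statement, with the same pair $(X,Y)$, except that it assumes $\sum_kp_ks^k<\infty$ for some $s>1$ and does not assert that the derivative is continuous.

For $p_0=0$ and $\lambda<1$, differentiability was obtained earlier by A\"{\i}d\'ekon \cite{A3} and Tokushige \cite{T}. Central limit theorems for $d(Z_n)$ are proved in \cite{PZ,B}. Schwarzfischer \cite{S} has recently proved differentiability, and monotonicity, when every vertex has at least four children, starting from A\"{\i}d\'ekon's formula for the speed \cite{A2}. That formula is also the starting point of \cite{BT2}, which states that the speed is analytic on $(\lambda_c,\mu)$ and does not treat the covariance. We do not rely on \cite{BT2}: its arXiv version approximates the speed by analytic functions uniformly on real intervals, which by itself gives only continuity.

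Our proof has two ingredients. The first is that the probability of a regeneration block is an explicit finite product, which can be differentiated directly. This replaces the analysis in \cite{BT} of the Girsanov weight over $n$ steps as the increment of the bias shrinks like $n^{-1/2}$. Differentiating the law of one cycle is the classical likelihood ratio method for regenerative processes \cite{G}. The closest use of it that we know is by Nagel \cite{N}, for a variant of the model in which some vertices have infinitely many children. For ordinary GW-trees he also uses the cancellation behind Lemma \ref{l:block} below, but takes differentiability from \cite{BT}.

The second ingredient, and our main contribution, is a direct proof of the moment bound for regeneration times, uniform in the bias, which takes up three sections of \cite{BT}. We show that a block uses few edges, and we bound the number of crossings of each edge by gambler's ruin. Counting crossings of edges rather than visits to vertices keeps the degrees out of the estimates. Trees with and without leaves are handled together, with no decomposition of the walk into backbone and trap parts, no moments of generation sizes and no lower bound on the speed. Apart from textbook facts, the only external input is Lyons' transience criterion \cite{L}.

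Section \ref{s:ren} identifies the law of a block and states the moment bound. Section \ref{s:der} deduces Theorem \ref{t:main}, and Section \ref{s:mom} proves the moment bound.

\section{Renewal structure and the law of a block}\label{s:ren}

Throughout, $0<\lambda<\mu$. The renewal structure that we use comes from \cite{LPP}, in the version with levels from \cite{DGPZ}. We derive the little that is needed.

\begin{dfn}
Let $\Tr(x)$ be the subtree formed by $x$ and its descendants. Let $\Tr^*$ be $\Tr$ with an added parent $e^*$ of $e$, on level $-1$. The walk on $\Tr^*$ starts at $e$, follows \eqref{e:A} at every vertex of $\Tr$, including $e$, and is stopped at the hitting time $\sigma$ of $e^*$. Its annealed law, with $\Tr$ unconditioned, is $P^*_\lambda$. We set
\[
\bar\beta_\lambda:=P^*_\lambda(\sigma=\infty),\qquad P^\NB_\lambda:=P^*_\lambda(\,\cdot\mid\sigma=\infty).
\]
\end{dfn}

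Given the tree, let $\beta_\lambda(x)$ be the probability that the walk on $\Tr^*$ started from $x$ never hits $\pi(x)$. Thus $\bar\beta_\lambda=\Eb[\beta_\lambda(e)]$. We use two standard facts.

\begin{description}
\item[(F1)] Almost surely on the event that $\Tr$ is infinite, the $\lambda$-biased walk is transient (\cite{L}, or \cite[Theorem 3.5 and Corollary 5.10]{LP}). Equivalently, $\Pb$-a.s., $\beta_\lambda(e)>0$ if and only if $\Tr$ is infinite. In particular $\bar\beta_\lambda>0$.
\item[(F2)] The walk on $\Tr^*$ is the network walk in which the edge $\{\pi(x),x\}$ has resistance $\lambda^{d(x)}$. By Rayleigh's principle \cite[Chapter 2]{LP}, $\beta_\lambda(x)$ is nonincreasing in $\lambda$. Conditioning on the first step gives
\[
1-\beta_\lambda(x)=\frac{\lambda}{\lambda+\sum_{y:\pi(y)=x}\beta_\lambda(y)}.
\]
\end{description}

The \emph{history} at time $t$ is $H_t:=(Z_0,\dots,Z_t;\,\nu(Z_0),\dots,\nu(Z_{t-1}))$. If $\omega=(z_0,\dots,z_t;\,k_0,\dots,k_{t-1})$ is a possible history of the walk on $\Tr^*$, we write $|\omega|:=t$ and have
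\begin{equation}\label{e:w}
w_\lambda(\omega):=P^*_\lambda(H_t=\omega)=c(\omega)\prod_{i=0}^{t-1}\frac{\lambda^{\ind\{z_{i+1}=\pi(z_i)\}}}{\lambda+k_i}.
\end{equation}
Here $c(\omega)$ is the $\Pb$-probability that $z_0,\dots,z_{t-1}$ have the prescribed numbers of children. It does not depend on $\lambda$.

\begin{lem}\label{l:restart}
Let $\omega$ be a history of length $t\ge1$ with $z_t\notin\{e^*,z_0,\dots,z_{t-1}\}$. Under $P^*_\lambda(\,\cdot\mid H_t=\omega)$, consider the tree $\Tr(z_t)$ and the walk from time $t$ until it hits $\pi(z_t)$. After relabelling $z_t$ as $e$, this pair has law $P^*_\lambda$.
\end{lem}

\begin{proof}
None of $z_0,\dots,z_{t-1}$ lies in $\Tr(z_t)$, so the probability of $\{H_t=\omega\}$ given the tree depends only on offspring numbers outside $\Tr(z_t)$. Now apply the branching property of the tree and the Markov property of the walk.
\end{proof}

Summing over $\omega$ extends the lemma to stopping times of $(H_t)$ at which a new vertex of $\Tr$ is reached.

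\begin{dfn}
Let $\Delta_k$ be the hitting time of level $k$. For $k\ge1$, we call $\Delta_k$ a \emph{regeneration time} if it is finite and the walk never visits level $k-1$ after it. Let $\tau_1<\tau_2<\cdots$ be the regeneration times, with $\inf\emptyset=\infty$, and put $\tau_0:=0$. The \emph{block} $\omega_i$ is the history of the walk between times $\tau_i$ and $\tau_{i+1}$, with $Z_{\tau_i}$ relabelled as $e$.
\end{dfn}

The next estimate is proved in Section \ref{s:mom}, using only (F1), (F2) and Lemma \ref{l:restart}.

\begin{prp}\label{p:mom}
Let $0<a<1<b<\mu$, and let $\alpha>0$ satisfy $\lambda_c<a^\alpha$. Then
\[
\sup_{\lambda\in[a,b]}E^\NB_\lambda[\tau_1^\alpha]<\infty.
\]
\end{prp}

Taking $\alpha$ small shows that $\tau_1<\infty$ holds $P^\NB_\lambda$-a.s.\ for every $\lambda\in(0,\mu)$.

Let $\Bc$ be the set of histories of the walk on $\Tr^*$ which end at their first visit to some level $\ell\ge1$ and which, for each $1\le k<\ell$, visit level $k-1$ after their first visit to level $k$. This set is countable and does not depend on $\lambda$.

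\begin{lem}\label{l:block}
Under $P^\NB_\lambda$ the blocks $(\omega_i)_{i\ge0}$ are i.i.d., take values in $\Bc$, and satisfy
\[
P^\NB_\lambda(\omega_0=\omega)=w_\lambda(\omega),\qquad\omega\in\Bc.
\]
Under $P_\lambda$ the blocks $(\omega_i)_{i\ge1}$ are i.i.d.\ with the same law.
\end{lem}

\begin{proof}
After $\tau_1$ the walk stays in $\Tr(Z_{\tau_1})$. Hence the failure of each earlier $\Delta_k$ to be a regeneration time is visible before $\tau_1$, and $\omega_0\in\Bc$. For $\omega\in\Bc$ of length $t$, the event $\{\omega_0=\omega\}$ says precisely that $H_t=\omega$ and that the walk never hits $\pi(z_t)$ afterwards. This event is contained in $\{\sigma=\infty\}$. Let $\Theta$ be the pair formed by $\Tr(Z_{\tau_1})$ and the walk after $\tau_1$, relabelled. By Lemma \ref{l:restart}, for every measurable set $U$,
\[
P^\NB_\lambda(\omega_0=\omega,\ \Theta\in U)=\frac{w_\lambda(\omega)\,P^*_\lambda(U\cap\{\sigma=\infty\})}{\bar\beta_\lambda}=w_\lambda(\omega)\,P^\NB_\lambda(U).
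\]
The blocks of $\Theta$ are $\omega_1,\omega_2,\dots$, so iteration gives the first claim.

The walk on $\Tr^*$ is obtained from the walk on $\Tr$ by sending it to $e^*$ with probability $\lambda/(\lambda+\nu(e))$ at each visit to $e$. So $P^\NB_\lambda$ has a density with respect to $P_\lambda$ proportional to $(\nu(e)/(\lambda+\nu(e)))^V$, where $V$ is the number of visits to $e$. This density is $P_\lambda$-a.s.\ positive by (F1), so the two laws are equivalent. It is also a function of $\omega_0$, so passing from $P^\NB_\lambda$ to $P_\lambda$ changes the law of $\omega_0$ only.
\end{proof}

\section{The derivative of the speed}\label{s:der}

Here we prove Theorem \ref{t:main}, taking Proposition \ref{p:mom} for granted. Fix $a,b$ with $\lambda_c^{1/2}<a<1<b<\mu$. It suffices to consider $\lambda\in(a,b)$. Since $\lambda_c<a^2$, Proposition \ref{p:mom} applies with some $\alpha>2$.

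For $\omega\in\Bc$ of length $t$, define
\[
D(\omega):=d(z_t),\qquad S_\lambda(\omega):=\frac{\partial}{\partial\lambda}\log w_\lambda(\omega)=\sum_{i=0}^{t-1}\left(\frac{\ind\{z_{i+1}=\pi(z_i)\}}{\lambda}-\frac1{\lambda+k_i}\right).
\]
Then $1\le D(\omega)\le|\omega|$ and $|S_\lambda(\omega)|\le|\omega|/\lambda$. Inside $E^\NB_\lambda$, functions on $\Bc$ are evaluated at $\omega_0$. Note that $|\omega_0|=\tau_1$. By Lemma \ref{l:block} and the law of large numbers,
\begin{equation}\label{e:speed}
\upsilon_\lambda=\frac{E^\NB_\lambda[D]}{E^\NB_\lambda[\tau_1]}.
\end{equation}

\begin{lem}\label{l:diff}
Let $F:\Bc\to\mathbb{R}$ satisfy $|F(\omega)|\le|\omega|$. Then $\lambda\mapsto E^\NB_\lambda[F]$ is continuously differentiable on $(a,b)$, with derivative $E^\NB_\lambda[FS_\lambda]$.
\end{lem}

\begin{proof}
By Lemma \ref{l:block}, $E^\NB_\lambda[F]=\sum_{\omega\in\Bc}F(\omega)w_\lambda(\omega)$. The terms are smooth in $\lambda$, so it suffices to show that the differentiated series $\sum_\omega F(\omega)S_\lambda(\omega)w_\lambda(\omega)$ converges uniformly on $[a,b]$. The absolute values of its terms with $|\omega|>N$ add up to at most
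\[
a^{-1}E^\NB_\lambda[\tau_1^2;\,\tau_1>N]\le a^{-1}N^{2-\alpha}\sup_{\lambda'\in[a,b]}E^\NB_{\lambda'}[\tau_1^\alpha],
\]
which tends to $0$ as $N\to\infty$. By \eqref{e:w}, a term with $|\omega|\le N$ has absolute value at most $a^{-1}N^2(b/a)^Nw_a(\omega)$. These bounds do not depend on $\lambda$, and they are summable because $\sum_{\omega\in\Bc}w_a(\omega)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma \ref{l:diff} with $F=D$ and with $F(\omega)=|\omega|$. By \eqref{e:speed} and the quotient rule, the speed is continuously differentiable and
\begin{equation}\label{e:der}
\upsilon_\lambda'=\frac{E^\NB_\lambda[(D-\upsilon_\lambda\tau_1)S_\lambda]}{E^\NB_\lambda[\tau_1]}.
\end{equation}
The choice $F=1$ gives $E^\NB_\lambda[S_\lambda]=0$.

It remains to identify \eqref{e:der} as the limiting covariance. Work under $P_\lambda$ and put $R_n:=(d(Z_n)-n\upsilon_\lambda,\,M_n)$. The walk does not visit $e$ after $\tau_1$, so for $i\ge1$,
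\[
\xi_i:=R_{\tau_{i+1}}-R_{\tau_i}=\bigl(D(\omega_i)-\upsilon_\lambda|\omega_i|,\ S_\lambda(\omega_i)\bigr).
\]
These vectors are i.i.d.\ and square integrable. They are centred, by \eqref{e:speed} and $E^\NB_\lambda[S_\lambda]=0$.

Let $N_n$ be the number of $i\ge1$ with $\tau_{i+1}\le n$. Then $N_n/n\to1/E^\NB_\lambda[\tau_1]$ almost surely. The increments of $(R_n)$ are bounded, so for a constant $C$,
\[
\Bigl|R_n-\sum_{i=1}^{N_n}\xi_i\Bigr|\le C\Bigl(\tau_1+\max_{1\le i\le n}|\omega_i|\Bigr).
\]
The right side is almost surely $o(\sqrt n)$, because the $|\omega_i|$, $i\geq1$, are i.i.d.\ with finite variance.

Anscombe's theorem \cite[Section 1.3]{Gut}, applied to linear combinations of the coordinates, says the following. If $\xi_i$ are i.i.d.\ centred vectors with covariance matrix $\Gamma$, and $N_n/n$ tends in probability to a constant $\theta>0$, then $n^{-1/2}\sum_{i\le N_n}\xi_i$ converges in law to a centred Gaussian vector with covariance matrix $\theta\Gamma$. Hence $n^{-1/2}R_n$ converges in law to a centred Gaussian vector $(X,Y)$ with covariance matrix
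\begin{equation}\label{e:cov}
\frac1{E^\NB_\lambda[\tau_1]}
\begin{pmatrix}
E^\NB_\lambda[(D-\upsilon_\lambda\tau_1)^2]&E^\NB_\lambda[(D-\upsilon_\lambda\tau_1)S_\lambda]\\[3pt]
E^\NB_\lambda[(D-\upsilon_\lambda\tau_1)S_\lambda]&E^\NB_\lambda[S_\lambda^2]
\end{pmatrix}.
\end{equation}
By \eqref{e:der}, the off-diagonal entry is $\upsilon'_\lambda$.
\end{proof}

\begin{rem}
The same argument gives the same limit under $P^\NB_\lambda$. Since $(M_n)$ is a martingale with bounded increments, the martingale central limit theorem shows that $E[Y^2]$ is also the almost sure limit of $n^{-1}\sum_{j<n}B_\lambda(Z_j,Z_{j+1})^2$, which is the expression used in \cite{BT}.

In the arXiv version of \cite{BT}, the term $-\upsilon_\lambda\tau_1$ appears in the argument for the joint central limit theorem but is missing from the displayed covariance matrix. It is needed. On the $k$-ary tree, $E^\NB_\lambda[D]=k/(k-\lambda)$ increases with $\lambda$, so $E^\NB_\lambda[DS_\lambda]>0$, whereas the speed decreases. Formula \eqref{e:der} agrees with the form in which \cite{N} quotes the result.
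\end{rem}

\section{Uniform moment bounds for a block}\label{s:mom}

We now prove Proposition \ref{p:mom}. Fix $0<a<1<b<\mu$ and let $\lambda\in[a,b]$. No constant below depends on $\lambda$. By (F1) and (F2), $\bar\beta_\lambda\ge\bar\beta_b>0$. Since the tree is locally finite, $\Delta_n\wedge\sigma<\infty$ almost surely for every $n$.

We first show that long backtracks are rare, and deduce that a block has small height and width. A stronger bound on the height, for fixed $\lambda$, is \cite[Lemma 4.2]{DGPZ}. The idea of bounding the number of vertices visited on one level by the chance of escaping from each of them is also known; see \cite{A1}.

\begin{lem}\label{l:back}
There is $\rho<1$ such that $P^*_\lambda(\Delta_n<\sigma<\infty)\le\rho^n$ for all $n\ge1$.
\end{lem}

\begin{proof}
For $y\in\Tr\setminus\{e\}$ put
\[
g(y):=\frac{b}{b+\sum_z\beta_b(z)},
\]
where $z$ runs over the siblings of $y$, excluding $y$ itself. By (F2), $1-\beta_\lambda(\pi(y))\le g(y)$. Let $x$ be a vertex with line of ancestors $e=x_0,x_1,\dots,x_n=x$. Given the tree, the walk from $x$ hits $e^*$ with probability
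\[
\prod_{k=0}^n(1-\beta_\lambda(x_k))\le\prod_{k=1}^ng(x_k)=:G(x).
\]
For $K\ge1$ let $r_K:=\Eb\bigl[\sum_{d(y)=1}g(y)^K\bigr]$. Given $\nu(e)$, the weight $g(y)$ of a child $y$ of $e$ is independent of $\Tr(y)$. Induction on $n$ therefore gives $\Eb\bigl[\sum_{d(x)=n}G(x)^K\bigr]=r_K^n$. By the strong Markov property at $\Delta_n$ and Jensen's inequality, with $\max\emptyset=0$,
\[
P^*_\lambda(\Delta_n<\sigma<\infty)\le\Eb\Bigl[\max_{d(x)=n}G(x)\Bigr]\le r_K^{n/K}.
\]
By (F1), almost surely $g(y)=1$ if all siblings of $y$ have finite subtrees, and $g(y)<1$ otherwise. Since $\mu<\infty$, dominated convergence gives
\[
\lim_{K\to\infty}r_K=\sum_{k\ge1}kp_kq^{k-1}=f'(q)<1.
\]
Choose $K$ with $r_K<1$ and set $\rho:=r_K^{1/K}$.
\end{proof}

For $k,j\ge1$, let $x_{k,j}$ be the $j$th distinct vertex of level $k$ visited by the walk, if there is one.

\begin{lem}\label{l:size}
For all integers $m,k,j,h\ge1$,
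\begin{align}
P^*_\lambda(\sigma=\infty,\ \tau_1>\Delta_{m^2})&\le(1-\bar\beta_b)^m+m\rho^m,\label{e:height}\\
P^*_\lambda(x_{k,m+1}\text{ exists})&\le(1-\bar\beta_b)^m,\label{e:width}\\
P^*_\lambda(x_{k,j}\text{ exists and }\Tr(x_{k,j})\text{ is finite with height at least }h)&\le\lambda_c^h.\label{e:trap}
\end{align}
\end{lem}

\begin{proof}
Each bound is an application of Lemma \ref{l:restart}.

For $i=1,\dots,m$, start a trial at time $\Delta_{im}$, if this is finite. The trial succeeds if the walk then reaches level $(i+1)m$ before level $im-1$. The history at the start of a trial determines the outcomes of the earlier trials. Given this history, the trial succeeds with probability $P^*_\lambda(\Delta_m<\sigma)\ge\bar\beta_b$. So the probability that all $m$ trials take place and fail is at most $(1-\bar\beta_b)^m$. By Lemma \ref{l:back}, the probability that trial $i$ succeeds but $\Delta_{im}$ is not a regeneration time is at most $\rho^m$. On $\{\sigma=\infty\}$ all trials take place, and \eqref{e:height} follows.

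Given the history at the first visit to $x_{k,j}$, the walk stays in $\Tr(x_{k,j})$ forever with probability $\bar\beta_\lambda\ge\bar\beta_b$. In that case $x_{k,j+1}$ does not exist. This proves \eqref{e:width}.

Given the same history, $\Tr(x_{k,j})$ has law $\Pb$. It is finite with height at least $h$ with probability $q-f_h(0)$, where $f_h$ is the $h$th iterate of $f$. By convexity, $q-f(s)\le f'(q)(q-s)$ for $s\in[0,q]$. Hence $q-f_h(0)\le qf'(q)^h\le\lambda_c^h$, where we use that $q=0$ if $p_0=0$. This proves \eqref{e:trap}.
\end{proof}

Next we bound the time spent on one edge. In an infinite tree, let $\hat x$ be the last vertex on the path from $e$ to $x$ whose subtree is infinite, and put $\delta(x):=d(x)-d(\hat x)$. Thus $\delta(x)$ is the depth of $x$ inside its trap, and $\delta(x)=0$ if $\Tr(x)$ is infinite.

\begin{lem}\label{l:cross}
Fix an infinite tree $\Tr$, integers $n,h,L\ge1$, and a vertex $x$ with $1\le d(x)<n$ and $\delta(x)\le h$. Given the path of the walk on $\Tr^*$ up to its first visit to $x$, the probability that the edge $\{\pi(x),x\}$ is crossed more than $2L+1$ times by time $\Delta_n\wedge\sigma$ is at most $\exp(-La^h/(2n))$.
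\end{lem}

\begin{proof}
We choose a self-avoiding path $\gamma=(u_0,u_1,\dots,u_l)$ with $\{u_0,u_1\}=\{\pi(x),x\}$ as follows.
\begin{itemize}
\item If $\lambda\ge1$, go from $x$ straight to $e^*$.
\item If $\lambda<1$ and $\hat x=x$, go from $\pi(x)$ to $x$, and then along an infinite line of descent to level $n$.
\item If $\lambda<1$ and $\hat x\ne x$, go from $x$ back to $\hat x$, and then along an infinite line of descent to level $n$.
\end{itemize}
In every case $l\le2n$, and the first edge has resistance $\lambda^{d(x)}$. Each edge of $\gamma$ has resistance at most $\lambda^{d(x)}$ in the first case, and at most $\lambda^{d(\hat x)}\le a^{-h}\lambda^{d(x)}$ in the other two. So the total resistance of $\gamma$ is at most $2na^{-h}\lambda^{d(x)}$.

For a vertex $z$, let $\varphi(z)$ be the resistance along $\gamma$ between $u_0$ and the vertex of $\gamma$ nearest to $z$. The function $\varphi$ is harmonic except at $u_0$ and $u_l$, vanishes at $u_0$, and takes values in $[0,\varphi(u_l)]$. Start the walk at $u_1$ and stop it when it hits $u_0$, $e^*$ or level $n$. By optional stopping, it hits $e^*$ or level $n$ before $u_0$ with probability at least
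\[
\frac{\varphi(u_1)}{\varphi(u_l)}\ge\frac{a^h}{2n}.
\]
Thus each step from $u_0$ to $u_1$ is, with at least this conditional probability, the last such step by time $\Delta_n\wedge\sigma$. By the strong Markov property, there are more than $L$ such steps with probability at most $(1-a^h/(2n))^L$. The crossings of an edge of a tree alternate in direction, and the lemma follows.
\end{proof}

The proof is completed by weighing the cost $a^{-h}$ of a trap of depth $h$ against its probability $\lambda_c^h$. This is the same balance that determines the sub-ballistic regime in \cite{LPP,BFGH}.

\begin{proof}[Proof of Proposition \ref{p:mom}]
For an integer $h\ge2$, set
\[
m:=h^2,\qquad n:=m^2,\qquad L:=\lceil2nma^{-h}\rceil,\qquad t_h:=7h^{12}a^{-h}.
\]
Consider the following four events. In the last two, $(k,j)$ ranges over the pairs with $1\le k<n$ and $1\le j\le m$ for which $x_{k,j}$ exists.
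\begin{enumerate}
\item $\sigma=\infty$ and $\tau_1>\Delta_n$.
\item More than $m$ vertices are visited on one of the levels $1,\dots,n-1$.
\item Some $\Tr(x_{k,j})$ is finite with height at least $h$.
\item $\Tr$ is infinite and, for some $x=x_{k,j}$ with $\delta(x)\le h$, the edge $\{\pi(x),x\}$ is crossed more than $2L+1$ times by time $\Delta_n\wedge\sigma$.
\end{enumerate}
Lemma \ref{l:size} bounds the probabilities of the first three. For the fourth, condition on the tree and on the path up to the first visit to $x_{k,j}$, and apply Lemma \ref{l:cross}. The union of the four events thus has $P^*_\lambda$-probability at most
\begin{equation}\label{e:bad}
n(1-\bar\beta_b)^m+m\rho^m+nm\lambda_c^h+nm\exp(-m)\le Ch^6\bigl(\lambda_c^h+\exp(-ch^2)\bigr),
\end{equation}
for some constants $C,c>0$.

Suppose that $\sigma=\infty$ and that none of the four events occurs. Almost surely, $\Tr$ is then infinite and $\Delta_n<\infty$. Every visited vertex $x$ with $1\le d(x)<n$ is one of the $x_{k,j}$ above. It also satisfies $\delta(x)\le h$. Otherwise the child of $\hat x$ on the path to $x$ would be a visited vertex whose subtree is finite with height at least $h$, and the third event would occur. So all steps up to time $\Delta_n$, except the last, use at most $(n-1)m$ edges, each at most $2L+1$ times. Therefore
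\[
\tau_1\le\Delta_n\le nm(2L+1)\le t_h.
\]
Dividing \eqref{e:bad} by $\bar\beta_\lambda\ge\bar\beta_b$ gives
\[
\sup_{\lambda\in[a,b]}P^\NB_\lambda(\tau_1>t_h)\le C\bar\beta_b^{-1}h^6\bigl(\lambda_c^h+\exp(-ch^2)\bigr).
\]
In particular $\tau_1$ is $P^\NB_\lambda$-a.s.\ finite, and
\[
\sup_{\lambda\in[a,b]}E^\NB_\lambda[\tau_1^\alpha]\le t_2^\alpha+C\bar\beta_b^{-1}\sum_{h\ge2}t_{h+1}^\alpha\,h^6\bigl(\lambda_c^h+\exp(-ch^2)\bigr).
\]
The series converges because $\lambda_ca^{-\alpha}<1$.
\end{proof}

\end{document}
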